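\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{Countable--point compactifications and a problem of Morita}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Tychonoff space. A compactification of $X$ is called a {\em countable--point compactification} if it adds at most countably many points to $X$. In 1935 L. Zippin proved that a separable metrizable space has such a compactification if it is rim--compact and \v{C}ech--complete. K. Morita asked for a characterization of all spaces which have one.

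We solve Morita's problem. Call a family of subsets of $X$ {\em tame} if the non--convergent ultrafilters on $X$ have only countably many traces on it. We prove that $X$ has a countable--point compactification if and only if $X$ is rim--compact and \v{C}ech--complete and has a base which is a countable union of tame families. A second characterization is given in terms of complete sequences of open covers. As applications we describe the perfect images of these spaces, and we determine which products and which ordered spaces have countable--point compactifications. The least weight of a separable \v{C}ech--complete linearly ordered space without such a compactification turns out to be the bounding number $\mathfrak b$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a Tychonoff space and let $bX$ be a compactification of $X$. The subspace $bX\setminus X$ is the {\em remainder} of $bX$. We call $bX$ a {\em countable--point compactification} if its remainder is finite or countably infinite. A space with such a compactification is \v{C}ech--complete and {\em rim--compact}, that is, it has a base of open sets with compact boundary. L. Zippin \cite{Z} proved that these two conditions are sufficient for separable metrizable spaces. In general they are not, and K. Morita raised the problem of characterizing the spaces which have a countable--point compactification (see the introduction of \cite{Ho3}). T. Hoshina \cite{Ho2} solved it for metrizable spaces. Other partial results are in \cite{Ch}, \cite{HM1}, \cite{He}, \cite{Ho1}, \cite{Ho3} and \cite{Te}. M.R. Koushesh, who extended the theory of countable remainders of locally compact spaces to extensions with other covering properties, records the general problem as open in Chapter 3 of \cite{Ko}.

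The purpose of this article is to solve the problem for all Tychonoff spaces. The missing condition can be expressed in either of the following ways.
\begin{itemize}
\item $X$ has a {\em $\sigma$--tame base}. This is a base $\bigcup_n\mathscr B_n$ such that, for each $n$, the non--convergent ultrafilters on $X$ have only countably many traces on $\mathscr B_n$.
\item $X$ has a {\em regular complete sequence} $(\mathscr U_n)$ of open covers. Completeness has its usual meaning. Regularity means that each open neighborhood $U$ of a point admits an open neighborhood $V$ of that point such that, for every $n$, one of the sets $V$ and $X\setminus U$ is covered by finitely many members of $\mathscr U_n$.
\end{itemize}
We prove that a rim--compact \v{C}ech--complete space has a countable--point compactification if and only if it satisfies either condition (Theorem \ref{main}). Every countable base is $\sigma$--tame. Thus Zippin's theorem becomes a characterization once ``countable base'' is replaced by ``$\sigma$--tame base'', much as Urysohn's metrization theorem does once countable bases are replaced by $\sigma$--locally finite ones.

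The article is arranged as follows.

In Section 2 we study the two conditions and relate them to certain covers of the remainder, which we call null covers.

In Section 3 we prove the characterization. We deduce a sum theorem for countable open covers. We also show that the spaces with a regular complete sequence of open covers are exactly the perfect images of spaces with a countable--point compactification.

In Section 4 we apply the characterization. We recover the known theorems on spaces whose non--locally compact part is second countable, and show that they are the best possible results of their kind. We settle the problem explicitly for arbitrary products and for arbitrary ordered spaces. It follows that the statement ``every separable \v{C}ech--complete linearly ordered space of weight $\aleph_1$ has a countable--point compactification'' is independent of ZFC.

Section 5 contains a question.

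We now fix terminology; our general reference is \cite{E}. All spaces are Tychonoff, and {\em countable} means finite or countably infinite. A space is {\em zero--dimensional} if it has a base of clopen sets. We write $\N$ for the positive integers, $\I$ for the closed unit interval, and $\C$ for the Cantor set $\{0,1\}^{\N}$ with a fixed compatible metric $d$. For compactifications of $X$ we write $cX\leq bX$ if $\mathrm{id}_X$ extends to a continuous mapping $bX\to cX$.

The {\em residue} $R(X)$ of $X$ is the set of points which have no compact neighborhood. For every compactification $bX$ we have
\[R(X)=X\cap\cl_{bX}(bX\setminus X).\]
By an {\em ultrafilter on $X$} we mean an ultrafilter of arbitrary subsets of $X$. It has a unique limit in $bX$, and this limit lies in the remainder if and only if the ultrafilter does not converge in $X$. Every point of $bX$ is such a limit.

A space is {\em \v{C}ech--complete} if its remainder in some (equivalently, every) compactification is $\sigma$--compact. A \v{C}ech--complete space with a countable network is second countable, by a well known theorem of A.V. Arhangel'ski\u{\i}. We also use the theorem of H. Freudenthal \cite{Fre} and K. Morita \cite{Mo} that every rim--compact space has a compactification with zero--dimensional remainder.

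\section{Tame families, regular sequences and null covers}

\begin{definition}
A family $\mathscr B$ of subsets of a space $X$ is {\em tame} if the set of traces
\[\{\p\cap\mathscr B:\p\text{ is a non--convergent ultrafilter on }X\}\]
is countable. A countable union of tame families is {\em $\sigma$--tame}.
\end{definition}

Finite families are tame. So is the family of all sets with compact closure, since its only trace is empty. If $\mathscr A$ and $\mathscr B$ are tame, then so are $\mathscr A\cup\mathscr B$ and $\{A\cap B:A\in\mathscr A,\ B\in\mathscr B\}$, because the traces on these families are determined by the traces on $\mathscr A$ and $\mathscr B$.

\begin{definition}
Let $(\mathscr U_n)_{n\in\N}$ be a sequence of open covers of $X$. A subset of $X$ is {\em $\mathscr U_n$--bounded} if it is covered by finitely many members of $\mathscr U_n$.

The sequence is {\em complete} if every ultrafilter on $X$ which contains a member of each $\mathscr U_n$ converges.

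The sequence is {\em regular} if for every $x\in X$ and every open neighborhood $U$ of $x$ there is an open neighborhood $V$ of $x$ such that, for every $n\in\N$, at least one of $V$ and $X\setminus U$ is $\mathscr U_n$--bounded.
\end{definition}

Complete sequences are due to Z. Frol\'{\i}k \cite{Fro} and A.V. Arhangel'ski\u{\i}, who showed that their existence characterizes \v{C}ech--completeness (see Theorem 3.9.2 of \cite{E}). The two definitions above refer only to $X$. In the proofs we use an external notion.

\begin{definition}
Let $bX$ be a compactification of $X$ and let $\mathscr C$ be a family of compact subsets of $bX\setminus X$. An open set $V\subseteq bX$ is {\em adapted} to an open set $U\subseteq bX$ if every member of $\mathscr C$ which meets $V$ is contained in $U$.

The family $\mathscr C$ is {\em null} if for every $x\in X$ and every open neighborhood $U$ of $x$ in $bX$, some open neighborhood of $x$ is adapted to $U$. A null family whose union is $bX\setminus X$ is a {\em null cover} of the remainder.
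\end{definition}

This is a relative form of the null sequences of decomposition theory. The same condition is called continuous control in coarse geometry (see Chapter 2 of \cite{Roe}). Nothing is required at points of the remainder, and the members of $\mathscr C$ may overlap. The condition holds automatically at points of $X\setminus R(X)$. Any family of closed subsets of members of a null family is null.

For $C\in\mathscr C$ put
\[\St(C)=\bigcup\{D\in\mathscr C:D\cap C\neq\emptyset\}\quad\text{and}\quad C^*=\cl_{bX}\St(C).\]

\begin{lemma}\label{star}
If $\mathscr C$ is a null cover of $bX\setminus X$, then so is $\{C^*:C\in\mathscr C\}$.
\end{lemma}

\begin{proof}
Let $x\in X$ and $C\in\mathscr C$. A neighborhood of $x$ adapted to $bX\setminus C$ misses $\St(C)$. Thus $C^*\subseteq bX\setminus X$. Clearly $C\subseteq C^*$.

Let $U$ be an open neighborhood of $x$. Choose open neighborhoods $U_0,\ldots,U_3$ of $x$ such that $\cl_{bX}U_0\subseteq U$ and each $U_{i+1}$ is adapted to $U_i$ with respect to $\mathscr C$. Suppose that $C^*$ meets $U_3$. Then some $D\in\mathscr C$ meets both $C$ and $U_3$. Successively we obtain $D\subseteq U_2$, $C\subseteq U_1$ and $\St(C)\subseteq U_0$. Hence $C^*\subseteq U$.
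\end{proof}

\begin{lemma}\label{maps}
Let $f:X\to Y$ be a perfect surjection, let $bY$ be a compactification of $Y$, and let $F:\beta X\to bY$ be the continuous extension of $f$.
\begin{itemize}
\item[\rm(1)] If $\mathscr C$ is a null cover of $\beta X\setminus X$, then $\{F[C]:C\in\mathscr C\}$ is a null cover of $bY\setminus Y$.
\item[\rm(2)] If $Y=X$, $f=\mathrm{id}_X$ and $\mathscr D$ is a null cover of $bX\setminus X$, then $\{F^{-1}[D]:D\in\mathscr D\}$ is a null cover of $\beta X\setminus X$.
\end{itemize}
\end{lemma}

\begin{proof}
The mapping $F$ is closed and onto, and $F^{-1}[Y]=X$ by Theorem 3.7.16 of \cite{E}. So both families are covers of the respective remainders by compact subsets.

(1). Let $U$ be an open neighborhood of $y\in Y$ in $bY$. Each point of $F^{-1}(y)\subseteq X$ has an open neighborhood adapted to $F^{-1}[U]$. Let $V$ be the union of these neighborhoods. Then $bY\setminus F[\beta X\setminus V]$ is an open neighborhood of $y$ adapted to $U$.

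(2). Let $U$ be an open neighborhood of $x\in X$ in $\beta X$. Since $F^{-1}(x)=\{x\}$, the open set $U'=bX\setminus F[\beta X\setminus U]$ contains $x$. If $V'$ is an open neighborhood of $x$ adapted to $U'$, then $F^{-1}[V']$ is adapted to $U$.
\end{proof}

By Lemma \ref{maps} the following notion does not depend on the compactification, and it is invariant under perfect surjections.

\begin{definition}
A space is {\em small at infinity} if its remainder in some (equivalently, every) compactification has a countable null cover.
\end{definition}

\begin{lemma}\label{regular}
Let $X$ be a space. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $X$ is small at infinity.
\item[\rm(2)] $X$ has a regular complete sequence of open covers.
\end{itemize}
\end{lemma}

\begin{proof}
All closures are taken in $\beta X$.

(1) {\em implies} (2). Let $\{C_n:n\in\N\}$ be a null cover of $\beta X\setminus X$, where empty members are allowed. Define the open covers
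\[\mathscr U_n=\{W\cap X:W\text{ is open in }\beta X\text{ and }C_n\cap\cl W=\emptyset\}.\]
If an ultrafilter contains a member of each $\mathscr U_n$, then its limit lies in no $C_n$ and therefore lies in $X$. So the sequence is complete.

Let $x\in X\cap U$, where $U$ is open in $\beta X$. Choose open neighborhoods $V$ and $V'$ of $x$ such that $\cl V\subseteq V'$ and $V'$ is adapted to $U$. If $C_n$ misses $V'$, then $V\cap X\in\mathscr U_n$. Otherwise $C_n\subseteq U$. Then $\beta X\setminus U$ has an open neighborhood whose closure misses $C_n$, so $X\setminus U$ is $\mathscr U_n$--bounded. Thus the sequence is regular.

(2) {\em implies} (1). Given a regular complete sequence $(\mathscr U_n)$, put
\[C_n=\bigcap\{\cl(X\setminus A):A\text{ is }\mathscr U_n\text{--bounded}\}.\]
This compact set misses $X$, as $\mathscr U_n$ is an open cover. Any $z\in\beta X\setminus X$ is the limit of a non--convergent ultrafilter $\p$. For some $n$, this ultrafilter contains no member of $\mathscr U_n$. It then contains the complement of every $\mathscr U_n$--bounded set, so $z\in C_n$.

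Let $U$ be an open neighborhood of $x\in X$ in $\beta X$. Choose an open $U'\ni x$ with $\cl U'\subseteq U$. By regularity there is an open neighborhood $V$ of $x$ in $\beta X$ such that, for every $n$, either $V\cap X$ or $X\setminus U'$ is $\mathscr U_n$--bounded. In the first case $C_n\subseteq\cl(X\setminus V)$, so $C_n$ misses $V$. In the second case $C_n\subseteq\cl(X\cap U')\subseteq U$. Hence $V$ is adapted to $U$.
\end{proof}

\begin{lemma}\label{tame}
Let $X$ be \v{C}ech--complete. Suppose that some $\sigma$--tame family of open subsets of $X$ contains a local base at each point of $R(X)$. Then $X$ is small at infinity.
\end{lemma}

\begin{proof}
Write the family as $\bigcup_n\mathscr B_n$, where $\mathscr B_1\subseteq\mathscr B_2\subseteq\cdots$ are tame. Write $\beta X\setminus X=\bigcup_nK_n$ with each $K_n$ compact. For $n\in\N$ and a trace $t$ on $\mathscr B_n$ of a non--convergent ultrafilter, let
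\[C(n,t)=K_n\cap\cl_{\beta X}\{\lim\p:\p\text{ is non--convergent in $X$ and }\p\cap\mathscr B_n=t\}.\]
These are countably many compact sets, and their union is $\beta X\setminus X$.

Let $U$ be an open neighborhood of $x\in R(X)$ in $\beta X$. Choose $m\in\N$ and $B\in\mathscr B_m$ with $x\in B$ and $\cl_{\beta X}B\subseteq U$. Let $V$ be an open neighborhood of $x$ in $\beta X$ which misses $K_1\cup\cdots\cup K_m$ and satisfies $V\cap X\subseteq B$.

Suppose that $C(n,t)$ meets $V$. Then $n>m$, so $B\in\mathscr B_n$. Some ultrafilter with trace $t$ has its limit in $V$, and therefore contains $B$. Thus $B\in t$, and every ultrafilter with trace $t$ contains $B$. It follows that $C(n,t)\subseteq\cl_{\beta X}B\subseteq U$.
\end{proof}

\section{Spaces with a countable--point compactification}

Every locally compact space has a compactification with at most one added point. Those with a countably infinite remainder were characterized by K.D. Magill, Jr. \cite{Mag} and T. Kimura \cite{Ki}; see also \cite{Mc} and \cite{Ko}. If $X$ is not locally compact, then all its remainders are infinite, so for such $X$ it does not matter whether finite remainders are allowed. For these spaces the principal known results are the following.

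\begin{theorem}[Zippin \cite{Z}]\label{zippin}
Every rim--compact \v{C}ech--complete separable metrizable space has a countable--point compactification.
\end{theorem}

\begin{theorem}[Hoshina \cite{Ho2}]\label{hoshina}
A metrizable space $X$ has a countable--point compactification if and only if $X$ is rim--compact and \v{C}ech--complete and $R(X)$ is separable.
\end{theorem}

\begin{theorem}[see \cite{Ho1}, \cite{Te} and \cite{Ch}]\label{htc}
Every rim--compact \v{C}ech--complete space with second countable residue has a countable--point compactification.
\end{theorem}

Related problems were treated by A. Okuyama \cite{O}, who characterized the spaces $X$ with $\beta X\setminus X$ countable, and by J.P. Hatzenbuhler and D.A. Mattson \cite{HM2}, who studied discrete remainders. We do not use any of these results.

The classical proof of Theorem \ref{zippin} cuts a zero--dimensional remainder into compact pieces whose diameters tend to zero, and collapses each piece. Without a metric even the cutting may be impossible. For example, the set of points of $\{0,1\}^{\omega_1}$ with finite support is $\sigma$--compact and zero--dimensional. It has no non--empty compact $G_\delta$--subset, and hence no countable partition into compact sets. We shall see that a null cover removes this obstacle, because it allows the cutting to be done in a metrizable image of the remainder. The first lemma is the classical argument in the form that we need.

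\begin{lemma}\label{collapse}
Let $bX$ be a compactification of $X$ with remainder $Z$, and let $g:Z\to\C$ be continuous. Suppose that $M_1,M_2,\ldots$ are compact subsets of $\C$ such that the sets $g^{-1}[M_n]$ are compact and form a null cover of $Z$. Then for every $\varepsilon>0$ there is a countable--point compactification $\gamma X\leq bX$ such that the natural mapping $bX\to\gamma X$ identifies $z,z'\in Z$ only if $d(g(z),g(z'))<\varepsilon$.
\end{lemma}

\begin{proof}
The set $M_n\setminus\bigcup_{k<n}M_k$ is open in $M_n$, so it is a countable disjoint union of compact sets. List all the sets so obtained in a sequence, and split the $k$th one into finitely many disjoint compact sets of diameter less than $\varepsilon/k$. This gives a countable partition $\mathscr N$ of $\bigcup_nM_n$ into compact sets of diameter less than $\varepsilon$. Each member of $\mathscr N$ lies in some $M_n$, and for each $\delta>0$ only finitely many members have diameter at least $\delta$.

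The sets $g^{-1}[N]$, where $N\in\mathscr N$, are closed subsets of members of the given null cover. So they form a countable null partition $\mathscr P$ of $Z$ into compact sets. Let $E$ be the equivalence relation on $bX$ whose classes are the non--empty members of $\mathscr P$ and the singletons of $X$. We show that $E$ is closed in $bX\times bX$. Let $(p,q)\notin E$.
\begin{description}
\item[{\sc Case 1.}] One of the points, say $p$, is in $X$. Choose disjoint open neighborhoods $U$ of $p$ and $W$ of $q$. Let $V\subseteq U$ be an open neighborhood of $p$ adapted to $U$ with respect to $\mathscr P$. Then $V\times W$ misses $E$.
\item[{\sc Case 2.}] Both points are in $Z$. They lie in different members of $\mathscr P$, so $g(p)\neq g(q)$. Choose disjoint open neighborhoods $V$ of $p$ and $W$ of $q$ in $bX$ such that $g[V\cap Z]$ and $g[W\cap Z]$ are at positive distance. Only finitely many members of $\mathscr P$ meet both $V$ and $W$. Each of them is compact and misses $p$ or $q$. Remove it from $V$ if it misses $p$, and from $W$ otherwise. The product of the resulting neighborhoods misses $E$.
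\end{description}

Thus $\gamma X=bX/E$ is a compact Hausdorff space. The quotient mapping is closed, and the fiber through each point of $X$ is a singleton. Therefore it embeds $X$ as a dense subspace of $\gamma X$. The remainder is countable, as $\mathscr P$ is countable. The last assertion follows from the bound on the diameters.
\end{proof}

\begin{lemma}\label{zero}
Let $X$ be small at infinity and let $bX$ be a compactification of $X$ with zero--dimensional remainder $Z$. Then there is a countable--point compactification $\gamma X\leq bX$. It can be chosen so that two given distinct points of $Z$ are not identified.
\end{lemma}

\begin{proof}
Let $\mathscr C$ be a countable null cover of $Z$. For each pair of disjoint members of $\mathscr C$, choose a clopen subset of $Z$ which contains the first and misses the second. This is possible by compactness. If two points are given, choose also a clopen set which separates them. The characteristic functions of these countably many sets are the coordinates of a continuous mapping $g:Z\to\C$, after adding constant coordinates if necessary. For $C,D\in\mathscr C$ we have
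\[g[C]\cap g[D]\neq\emptyset\quad\Longrightarrow\quad C\cap D\neq\emptyset.\]
Since $\mathscr C$ covers $Z$, it follows that
\[C\subseteq g^{-1}\big[g[C]\big]\subseteq\St(C)\subseteq C^*.\]
By Lemma \ref{star} the sets $C^*$ are compact subsets of $Z$ and form a null family. The set $g^{-1}[g[C]]$ is closed in $Z$, and hence in $C^*$. So these sets are compact and form a null cover of $Z$. Now apply Lemma \ref{collapse} to the sets $g[C]$, with $\varepsilon$ small enough to distinguish the given points.
\end{proof}

We can now solve Morita's problem.

\begin{theorem}\label{main}
Let $X$ be a Tychonoff space. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $X$ has a countable--point compactification.
\item[\rm(2)] $X$ is rim--compact and \v{C}ech--complete and has a $\sigma$--tame base.
\item[\rm(3)] $X$ is rim--compact and has a regular complete sequence of open covers.
\item[\rm(4)] $X$ is rim--compact and small at infinity.
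\end{itemize}
If these conditions hold, then $X$ has a tame base consisting of sets with compact boundary.
\end{theorem}

\begin{proof}
(1) {\em implies} (2). Let $\gamma X$ be a compactification with countable remainder $D$. Then $X$ is \v{C}ech--complete. Let $\mathscr B$ consist of all sets
\[B(h,r)=X\cap h^{-1}\big[[0,r)\big],\]
where $h:\gamma X\to\I$ is continuous and $r\in(0,1)\setminus h[D]$. Since $h[D]$ is countable, $\mathscr B$ is a base for $X$. The boundary of $B(h,r)$ in $X$ is a closed subset of the compact set $h^{-1}(r)\subseteq X$.

A non--convergent ultrafilter on $X$ has a limit $z\in D$, and it contains $B(h,r)$ if and only if $h(z)<r$. Its trace on $\mathscr B$ therefore depends only on $z$, so $\mathscr B$ is tame. This also proves the last assertion of the theorem.

(2) {\em implies} (4) by Lemma \ref{tame}, and (3) is equivalent to (4) by Lemma \ref{regular}.

(4) {\em implies} (1). By the Freudenthal--Morita theorem, $X$ has a compactification with zero--dimensional remainder. Apply Lemma \ref{zero}.
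\end{proof}

\begin{xrem}
Theorem \ref{zippin} is the case of (2) in which the base is countable. By Lemma \ref{tame}, in (2) one needs local bases only at the points of $R(X)$. None of the three requirements in (2) follows from the other two. This is shown by the separable Hilbert space, by the rationals, and by Example \ref{ex} below.
\end{xrem}

\begin{corollary}
Let $X$ have a countable--point compactification. Then every compactification $bX$ with zero--dimensional remainder is the least upper bound of the countable--point compactifications below it.
\end{corollary}

\begin{proof}
By Lemma \ref{zero} there are countable--point compactifications below $bX$, and the natural mappings onto them separate the points of $bX$. So $bX$ is equivalent to the closure of the diagonal copy of $X$ in their product. That closure is their least upper bound.
\end{proof}

\begin{corollary}
Let $X$ be \v{C}ech--complete. Suppose that $R(X)$ is covered by countably many open subspaces of $X$, each of which has a countable--point compactification. Then $X$ has a countable--point compactification.
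\end{corollary}

\begin{proof}
Rim--compactness is a local property of regular spaces, so $X$ is rim--compact. Let $U$ be one of the given subspaces and let $\mathscr B$ be a tame base for $U$. A non--convergent ultrafilter on $X$ either does not contain $U$, and then has empty trace on $\mathscr B$, or restricts to a non--convergent ultrafilter on $U$. So $\mathscr B$ is tame in $X$. Lemma \ref{tame} and Theorem \ref{main} now apply.
\end{proof}

The next theorem identifies what remains of condition (3) when rim--compactness is dropped.

\begin{theorem}\label{perfect}
Let $Y$ be a space. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $Y$ has a regular complete sequence of open covers.
\item[\rm(2)] $Y$ is a perfect image of a space with a countable--point compactification.
\end{itemize}
In particular, a perfect image of a space with a countable--point compactification has such a compactification if and only if it is rim--compact.
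\end{theorem}

\begin{proof}
(2) {\em implies} (1) by Theorem \ref{main} and Lemmas \ref{maps} and \ref{regular}. The last assertion then follows from Theorem \ref{main}.

(1) {\em implies} (2). Let $\{C_n:n\in\N\}$ be a null cover of $\beta Y\setminus Y$. Choose closed sets $A_i^0,A_i^1\subseteq\beta Y$, where $i\in\N$, with $A_i^0\cup A_i^1=\beta Y$ and with the following property: whenever $C_m\cap C_n=\emptyset$, there is an $i$ such that $C_m$ misses $A_i^1$ and $C_n$ misses $A_i^0$. The compact set
\[H=\big\{(p,t)\in\beta Y\times\C:p\in A_i^{t(i)}\text{ for all }i\in\N\big\}\]
projects onto $\beta Y$. Hence $X=H\cap(Y\times\C)$ projects perfectly onto $Y$. Let $bX=\cl_HX$ and $Z=bX\setminus X$, and let $g:Z\to\C$ be the second projection.

For $s\in\{0,1\}^n$ let $[s]$ be the set of points of $\C$ which extend $s$, and define the compact set
\[M_{n,s}=g\big[bX\cap(C_n\times[s])\big].\]
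Suppose that $(p,t)\in Z$ and $t\in M_{n,s}$. Then $(p',t)\in H$ for some $p'\in C_n$, and $p\in C_m$ for some $m$. If $C_m$ and $C_n$ were disjoint, the corresponding coordinate $t(i)$ would be both $0$ and $1$. Thus $p\in\St(C_n)$. Since $C_n^*$ misses $Y$ by Lemma \ref{star}, we obtain
\[g^{-1}[M_{n,s}]=bX\cap(C_n^*\times M_{n,s}).\]
These sets are compact and cover $Z$.

To see that they form a null family, let $(y,t)\in X$ and consider a basic neighborhood $U\times[t|k]$ of this point. Let $V$ be an open neighborhood of $y$ which is adapted to $U$ with respect to $\{C_n^*:n\in\N\}$ and misses $C_1^*\cup\cdots\cup C_k^*$. If $C_n^*\times M_{n,s}$ meets $V\times[t|k]$, then $n>k$, $s$ extends $t|k$, and $C_n^*\subseteq U$. So $C_n^*\times M_{n,s}\subseteq U\times[t|k]$. By Lemma \ref{collapse}, $X$ has a countable--point compactification.
\end{proof}

\section{Applications}

\subsection{Conditions on the residue}

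The residue of a rim--compact \v{C}ech--complete space is closed, so it is again rim--compact and \v{C}ech--complete. We reprove Theorem \ref{htc} and show that it cannot be improved by any condition on the residue alone.

\begin{theorem}\label{residue}
Let $R$ be a rim--compact \v{C}ech--complete space. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $R$ is second countable.
\item[\rm(2)] Every rim--compact \v{C}ech--complete space whose residue is homeomorphic to $R$ has a countable--point compactification.
\end{itemize}
\end{theorem}

\begin{proof}
(1) {\em implies} (2). Let $X$ be as in (2). Write $Z=\beta X\setminus X=\bigcup_nK_n$ with each $K_n$ compact, and let $\Lambda=\cl_{\beta X}Z=Z\cup R(X)$. The set of pairs $(x,p)\in R(X)\times\Lambda$ with $x\neq p$ is Lindel\"of, being the union of a second countable space and $R(X)\times Z$. So there are continuous functions $f_i:\beta X\to\I$, where $i\in\N$, such that each of these pairs is separated by some $f_i$. Put
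\[\rho_n(p,q)=\max_{i\leq n}|f_i(p)-f_i(q)|.\]
Cover each $K_n$ by finitely many compact subsets of $\rho_n$--diameter at most $1/n$.

Let $U$ be an open neighborhood of $x\in R(X)$ in $\beta X$. By compactness there is an $m$ such that $\rho_m(x,p)>2/m$ for all $p\in\Lambda\setminus U$. The neighborhood
\[\{p:\rho_m(x,p)<1/m\}\setminus(K_1\cup\cdots\cup K_m)\]
of $x$ is adapted to $U$. So $X$ is small at infinity, and Theorem \ref{main} applies.

(2) {\em implies} (1). Let $P=\beta R\times\C$ and let $A=P\times\{0,1\}$ be its Alexandroff duplicate. Thus the points of $P\times\{1\}$ are isolated, and the basic neighborhoods of $(p,0)$ are the sets $(G\times\{0,1\})\setminus\{(p,1)\}$, where $G$ is an open neighborhood of $p$ in $P$. The space $A$ is compact. Fix $c\in\C$ and let
\[X=\big(R\times\{c\}\times\{0\}\big)\cup\big(P\times\{1\}\big).\]
As $P$ has no isolated points, $A$ is a compactification of $X$. Its remainder is $\sigma$--compact and is dense in $P\times\{0\}$. Hence $X$ is \v{C}ech--complete, and $R(X)=R\times\{c\}\times\{0\}$ is homeomorphic to $R$.

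A point $(r,c,0)$ of $X$ has a local base of sets
\[\big(X\cap(G\times W\times\{0,1\})\big)\setminus\{(r,c,1)\},\]
where $W$ is clopen in $\C$, $G$ is open in $\beta R$, and $\bd_R(G\cap R)$ is compact. The boundary in $X$ of such a set is contained in $\bd_R(G\cap R)\times\{c\}\times\{0\}$. So $X$ is rim--compact.

By (2) and Theorem \ref{main}, $A\setminus X$ has a countable null cover $\mathscr C$. Let $\pi:A\to\beta R$ be the projection, and let $U$ be an open neighborhood of $r\in R$ in $\beta R$. A neighborhood of $(r,c,0)$ adapted to $\pi^{-1}[U]$ contains a point $(r,c',0)$ with $c'\neq c$. If $C\in\mathscr C$ contains this point, then $r\in\pi[C]\subseteq U$. So the sets $\pi[C]\cap R$ form a countable network for $R$. Being \v{C}ech--complete, $R$ is second countable.
\end{proof}

\begin{xrem}
Theorem \ref{hoshina} follows as well. If $X$ is metrizable and $R(X)$ is not separable, then there are uncountably many disjoint open subsets of $X$ which meet $R(X)$. Open subsets of a compactification with these traces are disjoint, and each of them meets the remainder.
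\end{xrem}

\subsection{Products}

Hoshina \cite{Ho3} proved that the product of a zero--dimensional compact metrizable space and a space with a countable--point compactification again has such a compactification. He obtained converse results under paracompactness assumptions. We need no such assumption, and we allow any number of factors. Note that having a countable--point compactification passes to closed subspaces, and hence to the factors of a non--empty product.

\begin{lemma}\label{factor}
Let $X$ and $Y$ be non--empty spaces such that $X\times Y$ has a countable--point compactification. If $X$ is not locally compact, then $Y$ is zero--dimensional and second countable.
\end{lemma}

\begin{proof}
Fix $x\in R(X)$. Let $\mathscr C$ be a countable null cover of the remainder of $X\times Y$ in $\beta X\times\beta Y$, and let $\pi$ be the projection onto $\beta Y$. Let $U$ be an open neighborhood of $y\in Y$ in $\beta Y$. A neighborhood of $(x,y)$ adapted to $\beta X\times U$ contains a point $(z,y)$ with $z\in\beta X\setminus X$. If $C\in\mathscr C$ contains $(z,y)$, then $y\in\pi[C]\subseteq U$. So $Y$ has a countable network. As $Y$ is \v{C}ech--complete, it is second countable.

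Next choose an open subset $W$ of $X\times Y$ with compact boundary such that $(x,y)\in W\subseteq X\times U$. The projection of $\bd W$ to $X$ is compact, so it is not a neighborhood of $x$. Hence there is a point $x'$ outside this projection with $(x',y)\in W$. The set $\{y'\in Y:(x',y')\in W\}$ is a clopen neighborhood of $y$ contained in $U$.
\end{proof}

\begin{theorem}
Let $X=\prod_{i\in I}X_i$ be a product of non--empty spaces. Then $X$ has a countable--point compactification if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $X$ is locally compact.
\item[\rm(b)] $X$ is zero--dimensional, second countable and \v{C}ech--complete.
\item[\rm(c)] For some $i\in I$, the space $X_i$ has a countable--point compactification and $\prod_{j\neq i}X_j$ is zero--dimensional, second countable and locally compact.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $X$ has a countable--point compactification and is not locally compact. If $I$ can be split into two sets such that neither partial product is locally compact, then Lemma \ref{factor}, applied twice, gives (b). Suppose that there is no such splitting. Then only finitely many factors are non--compact, so some $X_i$ is not locally compact. The product of the other factors is then locally compact, and Lemma \ref{factor} gives (c).

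Conversely, (a) is clearly sufficient, and (b) is sufficient by Theorem \ref{main}. Assume (c) and put $Y=\prod_{j\neq i}X_j$. Let $\mathscr B$ be a tame base for $X_i$ consisting of sets with compact boundary. Let $\mathscr W$ be a countable base for $Y$ consisting of compact open sets. The sets $B\times W$, where $B\in\mathscr B$ and $W\in\mathscr W$, have compact boundary and form a base for the \v{C}ech--complete space $X$.

Fix $W\in\mathscr W$ and let $\p$ be a non--convergent ultrafilter on $X$. If $X_i\times W\notin\p$, then $\p$ has empty trace on $\{B\times W:B\in\mathscr B\}$. Otherwise the projection of $\p$ to $Y$ converges. Its projection to $X_i$ is then non--convergent, and the trace of this projection on $\mathscr B$ determines the trace of $\p$. So the base is $\sigma$--tame, and Theorem \ref{main} applies.
\end{proof}

\subsection{Ordered spaces}

Let $X$ be a {\em generalized ordered space}, that is, a subspace of a linearly ordered space. Such a space is rim--compact, as a convex open set has at most two boundary points. Fix a compact linearly ordered space $L$ which contains $X$, with its order, as a dense subspace. Put $Z=L\setminus X$. Intervals are taken in $L$. We shall use the fact that a separable linearly ordered space is hereditarily separable and hereditarily Lindel\"of \cite{LB}.

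\begin{definition}
A {\em gap} of $X$ is a clopen initial segment $G$ of $X$ such that either $G$ is non--empty and has no largest element, or $X\setminus G$ is non--empty and has no smallest element. A subset $A$ of $X$ is {\em countably cut} if the set $\{A\cap G:G\text{ is a gap of }X\}$ is countable.

A point $x\in R(X)$ is {\em one--sided} if it has a compact neighborhood in $X\cap(\leftarrow,x]$ or in $X\cap[x,\rightarrow)$. The set of one--sided points is denoted by $T(X)$.
\end{definition}

These notions do not depend on $L$. The gaps are exactly the sets $X\cap(\leftarrow,z)$ with $z\in Z$. Say that $x$ is a {\em right limit} of a set $S\subseteq L$ if $x\in\cl_L(S\cap(x,\rightarrow))$, and define {\em left limits} similarly. Since $X$ is dense in $L$, a point $x\in X$ has a compact neighborhood in $X\cap[x,\rightarrow)$ if and only if it is not a right limit of $Z$. So $T(X)$ consists of the points of $X$ which are limits of $Z$ from exactly one side.

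\begin{theorem}\label{ordered}
Let $X$ be a generalized ordered space. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $X$ has a countable--point compactification.
\item[\rm(2)] $X$ is \v{C}ech--complete, $R(X)$ is separable, and $T(X)$ is the union of countably many countably cut sets.
\end{itemize}
\end{theorem}

\begin{proof}
(1) {\em implies} (2). By Theorem \ref{main}, $X$ is \v{C}ech--complete and $Z$ has a countable null cover $\mathscr C$ by non--empty sets. Let $S\subseteq Z$ be a countable set which meets every member of $\mathscr C$. Every neighborhood of a point of $R(X)$ contains a member of $\mathscr C$, so $R(X)\subseteq\cl_LS$. The latter is a separable compact linearly ordered space. Hence $R(X)$ is separable.

For $s\in S$ let $A_s$ be the set of all $x\in X$ such that $x<s$ and every member of $\mathscr C$ which meets $[x,s]$ lies in $(x,\rightarrow)$. Let $z\in C\in\mathscr C$. If $z>s$, then $A_s\cap(\leftarrow,z)=A_s$. If $z\leq s$, then by the definition of $A_s$
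\[A_s\cap(\leftarrow,z)=A_s\cap(\leftarrow,\min C).\]
Thus $A_s$ is countably cut.

Suppose that $x\in T(X)$ is not a left limit of $Z$. Choose an open neighborhood $U$ of $x$ with $U\cap Z\subseteq(x,\rightarrow)$, and a convex open neighborhood $V\subseteq U$ of $x$ adapted to $U$. There is an $s\in S\cap V$. Necessarily $s>x$, and $x\in A_s$. The other points of $T(X)$ are treated symmetrically.

(2) {\em implies} (1). Write $Z=\bigcup_nK_n$ with each $K_n$ compact, and $T(X)=\bigcup_nA_n$ with each $A_n$ countably cut. We construct a $\sigma$--tame family $\mathscr I$ of open subsets of $X$, with $X\in\mathscr I$, such that
\begin{equation}\label{right}
\text{if $x\in R(X)$ and $x<v\in L$, then $x\in I\subseteq(\leftarrow,v)$ for some $I\in\mathscr I$.}
\end{equation}
By symmetry there is then a corresponding family for the other side. The intersections of a member of the first family with a member of the second form a $\sigma$--tame family which contains a local base at each point of $R(X)$. So Lemma \ref{tame} and Theorem \ref{main} will give (1).
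\begin{description}
\item[{\sc Case 1.}] The points $x\in R(X)$ which are not right limits of $Z$. Let $\mathscr I_n$ be the family of open initial segments $I$ of $X$ such that $I\cap[a,\rightarrow)$ has compact closure in $X$ for some $a\in A_n\cap I$. For such $I$ and $a$, an ultrafilter with limit $z\in Z$ contains $I$ if and only if $z<a$. Its trace on $\mathscr I_n$ is therefore determined by $A_n\cap(\leftarrow,z)$, so $\mathscr I_n$ is tame.

A point $x$ of the present kind lies in some $A_n$. Given $v>x$, choose a convex open neighborhood $W\subseteq(\leftarrow,v)$ of $x$ whose closure misses $Z\cap(x,\rightarrow)$. Then $I=X\cap((\leftarrow,x)\cup W)$ belongs to $\mathscr I_n$ and satisfies (\ref{right}).

\item[{\sc Case 2.}] The points $x\in R(X)$ which are right limits of $Z$. It suffices to find a countable $S\subseteq L$ such that all these points are right limits of $S$, and to add the sets $X\cap(\leftarrow,s)$, where $s\in S$, to $\mathscr I$.

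Let $Q$ be a countable dense subset of $R(X)$. Every right limit of $R(X)$ is a right limit of $Q$. Let $J$ be the set of the remaining points under consideration. For $x\in J$ choose $z_x\in Z$ such that $z_x>x$ and $(x,z_x]$ misses $R(X)$. Put $J_n=\{x\in J:z_x\in K_n\}$. If $x<x'$ are in $J_n$, then $x<z_x<x'$. So a convex set which misses $K_n$ contains at most one point of $J_n$. Thus $J_n$ is a discrete subspace of the hereditarily separable space $\cl_LQ$, and $J$ is countable.

Each $x\in J$ is a right limit of the countable set of points $\min(K_n\cap[x,\rightarrow))$, taken over those $n$ for which the intersection is non--empty. Let $S$ be the union of $Q$ and these countably many sets.\qedhere
\end{description}
\end{proof}

Recall that $\mathfrak b$ is the least cardinality of a subset of $\N^{\N}$ which is unbounded under eventual domination. It is also the least cardinality of a set of irrationals which is contained in no $\sigma$--compact set of irrationals. Each of $\mathfrak b=\aleph_1$ and $\mathfrak b>\aleph_1$ is consistent with ZFC (see \cite{vD}).

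\begin{example}\label{ex}
There is a separable \v{C}ech--complete linearly ordered space $X$ of weight at most $\mathfrak b$ which has no countable--point compactification, although it has a compactification with zero--dimensional $\sigma$--compact metrizable remainder.

Let $Q$ be a countable dense subset of $\C$, so that $\C\setminus Q$ is homeomorphic to the irrationals. Choose a set $B\subseteq\C\setminus Q$ of cardinality $\mathfrak b$ which is contained in no $\sigma$--compact subset of $\C\setminus Q$. Choose $Y\subseteq\C$ of cardinality $\aleph_1$. Identify $\C\times\C$ with a homeomorphic copy of it in $(0,1)$, and put
\[F=Q\times\C\quad\text{and}\quad S=B\times Y.\]
Let $L$ be obtained from $\I$ by replacing each point of $S$ by two consecutive points, and let $\pi:L\to\I$ be the natural mapping. Then $L$ is a separable compact linearly ordered space of weight at most $\mathfrak b$.

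Put $Z=\pi^{-1}[F]$ and $X=L\setminus Z$. The space $Z$ is homeomorphic to $F$, since $\pi|Z$ is a perfect bijection onto $F$. The subspace $X$ is dense in $L$. Its topology is the order topology, because there is a point of $X$ strictly between any point of $X$ and any point of $Z$.

Each $s\in S$ lies in the closure of $F$. So one of the two points over $s$ lies in $\cl_LZ$. This point has an immediate neighbor, and therefore belongs to $T(X)$. Hence $S\subseteq\pi[T(X)]$.

Suppose that $X$ has a countable--point compactification. By Theorem \ref{ordered} we have $T(X)=\bigcup_nA_n$ with each $A_n$ countably cut. Put $H_n=\cl_{\I}\pi[A_n]$. Each point of $F\cap H_n$ is a left or a right limit of $\pi[A_n]$. Two such points which are limits from the same side have a point of $\pi[A_n]$ between them, so they cut $A_n$ differently. Thus $F\cap H_n$ is countable. Choose $y\in Y$ such that $\C\times\{y\}$ misses the countable set $F\cap\bigcup_nH_n$. Then
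\[\Big\{c\in\C:(c,y)\in\bigcup_nH_n\Big\}\]
is $\sigma$--compact, contains $B$ and misses $Q$. This contradicts the choice of $B$.
\end{example}

The weight in this example is the least possible.

\begin{theorem}
Let $\kappa$ be an infinite cardinal. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $\kappa<\mathfrak b$.
\item[\rm(2)] Every separable \v{C}ech--complete linearly ordered space of weight at most $\kappa$ has a countable--point compactification.
\item[\rm(3)] Every space of weight at most $\kappa$ which has a compactification with zero--dimensional $\sigma$--compact metrizable remainder has a countable--point compactification.
\end{itemize}
In particular, for $\kappa=\aleph_1$ the statements {\rm(2)} and {\rm(3)} are independent of ZFC.
\end{theorem}

\begin{proof}
Each of (2) and (3) implies (1) by Example \ref{ex}.

(1) {\em implies} (2). Let $X$ be as in (2), with $L$ and $Z$ as before. The residue $R(X)$ is separable. If $x\in T(X)$ is not a left limit of $Z$, then it is not a left limit of $R(X)\subseteq\cl_LZ$. So every base for $R(X)$ contains a set with least element $x$. By this and the symmetric argument, $T(X)$ has cardinality at most $\kappa$.

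We now use the standard boundedness argument. Write $Z=\bigcup_nK_n$ as an increasing union of compact sets. As $L$ is hereditarily Lindel\"of, $K_n$ is the intersection of a decreasing sequence of open sets $O_{n,m}$. For $x\in T(X)$ choose $h_x\in\N^{\N}$ with $x\notin O_{n,h_x(n)}$ for all $n$. Let $h$ eventually dominate all the functions $h_x$. The sets
\[H_k=L\setminus\bigcup_{n\geq k}O_{n,h(n)}\]
are compact subsets of $X$ and cover $T(X)$. Each $K_n$ is covered by finitely many convex sets which miss $H_k$, so $H_k$ is countably cut. Theorem \ref{ordered} now applies.

(1) {\em implies} (3). Let $X$ and its compactification $bX$ be as in (3). Write $Z=bX\setminus X=\bigcup_nK_n$ with each $K_n$ compact, and fix a metric on $Z$. The compact space $bX$ has a network, and hence a base, of cardinality at most $\kappa$. For members $V,U$ of this base with $\cl_{bX}V\subseteq U$, choose $h_{V,U}\in\N^{\N}$ such that, for every $n$, no subset of $K_n$ of diameter at most $1/h_{V,U}(n)$ meets both $V$ and $bX\setminus U$. This is possible because $K_n\cap\cl_{bX}V$ and $K_n\setminus U$ are disjoint compact sets.

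Let $h$ eventually dominate all these functions. Cover each $K_n$ by finitely many compact subsets of diameter at most $1/h(n)$. If $h(n)\geq h_{V,U}(n)$ for all $n>m$, then $V\setminus(K_1\cup\cdots\cup K_m)$ is adapted to $U$, and this set contains $V\cap X$. So we have a countable null cover of $Z$, and Lemma \ref{zero} applies.
\end{proof}

\section{Question}

For a compactness--like topological property $\mathcal P$, Koushesh \cite{Ko} characterized the spaces which have a minimal $\mathcal P$--extension with compact countably infinite remainder. All these spaces are locally--$\mathcal P$. When $\mathcal P$ is compactness, Theorem \ref{main} removes the requirement that the remainder be compact. Our proof uses the compactness of the extension in Lemmas \ref{star} and \ref{collapse}, and we do not know the answer for other properties.

\begin{question}
Which spaces are dense subspaces, with countable complement, of a Tychonoff Lindel\"of space? Which are dense subspaces, with countable complement, of a paracompact space?
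\end{question}

\end{document}
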